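# A short proof of the functional limit theorem for coin tossing Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ankirchner, Kruse and Urusov proved that coin tossing Markov chains converge to a given one-dimensional diffusion in natural scale whenever the diffusion needs mean time $h+o(h)$, locally uniformly, to perform one step. We prove their theorem at full strength in little more than a page. The proof uses only the definitions of scale and speed, the strong Markov property and Doob's $L^2$ inequality. Its main idea is to compare the embedding times with the time grid only after truncating both at an exit time of the diffusion. This removes the analysis of the chain near the boundary. As a by-product, the theorem extends to Gaussian increments.

## 1. The theorem

Let $I\subseteq\mathbb R$ be an interval with interior $I^\circ=(l,r)$, where $-\infty\le l<r\le\infty$. Let $(Y,(\mathcal F_t),(P_x)_{x\in I})$ be a regular continuous strong Markov process on $I$, in natural scale and with speed measure $m$. Accessible endpoints, which are those belonging to $I$, are assumed to be absorbing. Write
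$$H_{\alpha,\beta}=\inf\{t\ge0:Y_t\notin(\alpha,\beta)\}.$$

From diffusion theory we use only the two formulas that define speed measure and natural scale [7, §VII.3]. For $\alpha<\beta$ in $I$ and $z\in[\alpha,\beta]$,
$$
E_z H_{\alpha,\beta}=\int_{(\alpha,\beta)}\frac{(z\wedge v-\alpha)(\beta-z\vee v)}{\beta-\alpha}\,m(dv)<\infty,
\qquad
P_z(Y_{H_{\alpha,\beta}}=\beta)=\frac{z-\alpha}{\beta-\alpha}.
\tag{1}
$$
For $a\ge0$ with $x\pm a\in I$, put
$$g(x,a)=\frac12\int_{(x-a,x+a)}(a-|v-x|)\,m(dv).$$

For each $h\in(0,\bar h)$, let $a_h:I\to[0,\infty)$ be a Borel function with $x\pm a_h(x)\in I$ for all $x\in I$. In particular, $a_h$ vanishes at accessible endpoints. Let $\xi_1,\xi_2,\dots$ be independent fair signs. For $y\in I^\circ$ define
$$
X^h_0=y,\qquad X^h_{(k+1)h}=X^h_{kh}+a_h(X^h_{kh})\,\xi_{k+1},
\tag{2}
$$
and interpolate linearly between the times $kh$.

**Theorem 1** (Ankirchner, Kruse and Urusov [3, Theorem 1.1]). *Assume that for every compact $K\subset I^\circ$,*
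$$
\sup_{x\in K}|g(x,a_h(x))-h|=o(h)\qquad\text{as }h\to0.
\tag{A}
$$
*Then, for every $y\in I^\circ$, the law of $X^h$ converges weakly to the law of $Y$ under $P_y$. The convergence is in $C([0,\infty),\mathbb R)$ with the topology of uniform convergence on compact intervals.*

## 2. Earlier work and what is new

The method of embedding a walk into its limit process is due to Skorokhod [8]. Ankirchner, Kruse and Urusov applied it to irregular SDEs in [2] and proved Theorem 1 in [3]. I know of no other proof of Theorem 1 at full strength. The closest later results have different hypotheses.

- The Wasserstein rates in [4] require a stronger form of (A) and the bound $m(dx)\ge c(1+x^2)^{-1}dx$.
- Kruse and Urusov [6] build on the proof in [3] to obtain convergence of absorption times under a stronger condition. They also show that (A) does not suffice for this.
- Anagnostakis, Lejay and Villemonais [1] treat a different scheme, on a fixed spatial grid, under the same lower bound on $m$ as in [4].

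The proof in [3] occupies Sections 3–5 of that paper and passes through eight auxiliary results. It constructs embedding times satisfying $\tau_k\approx kh$ for *all* $k\le T/h$. For the plain successive exit times this is false in general: they stop advancing at absorption, and (A) gives no uniform control near the endpoints. So [3] modifies the stopping times and first proves the theorem under a stronger, global hypothesis. It then reduces to that case by splicing $a_h$ with an exact scheme, called EMCEL.

**The new point is that $\tau_k\approx kh$ is more than is needed.** Since $Y$ is constant after its absorption time $\zeta$, it suffices to prove
$$\tau_k\wedge\zeta\approx(kh)\wedge\zeta.$$
This holds for the plain exit times under (A) alone, by the pathwise identity (4) below. In addition, a short concavity argument replaces the moment theory of [3].

| Ingredient of [3] | Replacement here |
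|---|---|
| Boundary layers $l_h,r_h,I_h$ and prolonged stopping times (§3) | Plain exit times |
| The function $q$, its local martingale, Feller's test, and a moment inequality proved by stochastic integration (§4) | Concavity of the mean exit time |
| Burkholder–Davis–Gundy estimates under a global hypothesis (§5) | One use of Doob's inequality under (A) |
| Construction of the EMCEL scheme, splicing, and comparison of two chains (§§1, 5) | Truncation at an exit time of $Y$ |

I keep three ideas from [8] and [3]: the embedding, the splitting of the time error into a martingale and a bias, and the final use of uniform continuity. The identity for $E_x\sigma^2$ in Step 1 is a case of Kac's moment formula [5], and is rederived there. Green function formulas for exit-time moments are also used in [1]. The higher moment estimates of [3] are not part of Theorem 1 and are not reproved.

Section 3 contains the whole proof. Section 4 is an optional extension.

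## 3. Proof of Theorem 1

**Step 1: one exit time.** Let $x\pm a\in I$ and $\sigma=H_{x-a,x+a}$. Then
$$
E_x\sigma=g(x,a),\qquad E_x\sigma^2\le4\,g(x,a)^2.
\tag{3}
$$
This is trivial for $a=0$. For $a>0$, the equality is (1) at the midpoint. The kernel in (1) is concave in $z$, so $u(z)=E_z\sigma$ is nonnegative and concave on $[x-a,x+a]$. Hence $u(z)\le u(z)+u(2x-z)\le2u(x)$. By the Markov property,
$$
E_x\sigma^2=2\int_0^\infty E_x[\sigma-t;\,t<\sigma]\,dt
=2\int_0^\infty E_x[u(Y_t);\,t<\sigma]\,dt\le4u(x)^2.
$$

**Step 2: the embedding.** Work under $P=P_y$. Define stopping times, depending on $h$, by
$$
\tau_0=0,\qquad \tau_{k+1}=\inf\{t\ge\tau_k:|Y_t-Y_{\tau_k}|=a_h(Y_{\tau_k})\},
$$
and put $\Delta_k=\tau_{k+1}-\tau_k$. By (1) and the strong Markov property, each $\tau_k$ is a.s. finite. Moreover, given $\mathcal F_{\tau_k}$, the increment $Y_{\tau_{k+1}}-Y_{\tau_k}$ is $\pm a_h(Y_{\tau_k})$ with a fair sign. So the linear interpolation $Y^h$ of the points $(kh,Y_{\tau_k})$ has the law of $X^h$. It suffices to show that $Y^h\to Y$ in probability, uniformly on compact time intervals.

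Fix $T>1$ and put $N=\lfloor T/h\rfloor$. For a random time $U\in[0,\infty]$, write
$$D_h(U)=\max_{0\le k\le N}\big|\tau_k\wedge U-(kh)\wedge U\big|.$$

**Step 3: the clocks agree until $Y$ leaves a compact interval.** Let $l<c<y<d<r$ and $H=H_{c,d}$. Put
$$S_k=\sum_{j<k}\mathbf 1_{\{\tau_j<H\}}(\Delta_j-h).$$
Then
$$
\tau_k\wedge H=(kh+S_k)\wedge H\qquad\text{for all }k.
\tag{4}
$$
Indeed, let $\nu=\inf\{j:\tau_j\ge H\}$. For $k\le\nu$ we have $kh+S_k=\tau_k$. For $k>\nu$, both $\tau_k$ and $kh+S_k=\tau_\nu+(k-\nu)h$ are at least $H$. It follows from (4) that $D_h(H)\le\max_{k\le N}|S_k|$.

Put $g_j=g(Y_{\tau_j},a_h(Y_{\tau_j}))$. On the event $\{\tau_j<H\}\in\mathcal F_{\tau_j}$ we have $Y_{\tau_j}\in[c,d]$. So by (A), on this event $|g_j-h|\le\varepsilon_hh$, with deterministic $\varepsilon_h\to0$ not depending on $j$. By (3) and the strong Markov property,
$$M_k=\sum_{j<k}\mathbf 1_{\{\tau_j<H\}}(\Delta_j-g_j)$$
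is an $(\mathcal F_{\tau_k})$-martingale with $EM_N^2\le4N(1+\varepsilon_h)^2h^2$. Also $|S_k-M_k|\le\varepsilon_hT$ for $k\le N$. Doob's $L^2$ inequality gives
$$
E\,D_h(H)\le\varepsilon_hT+4(1+\varepsilon_h)\sqrt{Th}\longrightarrow0.
\tag{5}
$$

**Step 4: the clocks agree until absorption.** Take $c_n\downarrow l$ and $d_n\uparrow r$ in $I^\circ$, with $c_1<y<d_1$. Put $H_n=H_{c_n,d_n}$ and $\zeta=\lim_nH_n\in(0,\infty]$. Fix $\delta>0$. Since $H_n\uparrow\zeta$, the events
$$G_n=\{H_n>T+\delta\}\cup\{H_n>\zeta-\delta\}$$
satisfy $P(G_n)\to1$. On $G_n\cap\{D_h(H_n)\le\delta\}$ we have $D_h(\zeta)\le2\delta$:

- If $H_n>T+\delta$, then $\tau_k\wedge H_n\le kh+\delta<H_n$ for $k\le N$. No truncation is active, so $D_h(\zeta)=D_h(H_n)$.
- If $H_n>\zeta-\delta$, then replacing $H_n$ by $\zeta$ increases each truncated time by an amount in $[0,\delta]$.

By (5), $\limsup_{h\to0}P(D_h(\zeta)>2\delta)\le1-P(G_n)$ for every $n$. Hence $D_h(\zeta)\to0$ in probability.

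**Step 5: the paths agree.** If $\zeta<\infty$, then $Y_\zeta=\lim_nY_{H_n}$ is an endpoint of $I$, and so is absorbing. Thus, almost surely, $Y_t=Y_{t\wedge\zeta}$ for all $t$.

Let $h\le1$ and $t\le T-1$. Then $Y^h_t$ is a convex combination of two values $Y_{\tau_k}=Y_{\tau_k\wedge\zeta}$ with $k\le N$ and $|kh-t|\le h$. For these $k$ we have $|\tau_k\wedge\zeta-t\wedge\zeta|\le D_h(\zeta)+h$. Therefore
$$
\sup_{t\le T-1}|Y^h_t-Y_t|\le w\big(D_h(\zeta)+h\big),
$$
where $w(\eta)=\sup\{|Y_s-Y_t|:s\ge0,\ t\in[0,T],\ |s-t|\le\eta\}$. By continuity of the paths, $w(\eta)\downarrow0$ a.s. as $\eta\downarrow0$. By Step 4, the right-hand side tends to $0$ in probability. Since $T$ was arbitrary, Theorem 1 follows. ∎

The proof makes no distinction between finite and infinite endpoints, or between accessible and inaccessible ones. It also allows the chain to freeze near an endpoint, or to jump onto one, as (A) permits.

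## 4. A by-product: Gaussian increments

The introduction of [4] notes that the arguments of [3] do not go through for Gaussian $\xi_k$. For SDEs, more general increments are treated in [2]. The proof above needs only one extra truncation to handle them for a general speed measure. I am not aware of an earlier statement of the following result.

**Theorem 2.** *In (2), let the $\xi_k$ be independent copies of a symmetric random variable $\xi$. Let $a_h\ge0$ be Borel, with $x+a_h(x)\xi\in I$ a.s. for every $x\in I$. Put $V_h(x)=g(x,a_h(x)|\xi|)$. Assume that, uniformly for $x$ in compact subsets of $I^\circ$,*
$$
E\,V_h(x)=h+o(h),
\tag{A$'$}
$$
$$
E[V_h(x);\,V_h(x)>\delta]=o(h)\qquad\text{for each }\delta>0.
\tag{L}
$$
*Then the conclusion of Theorem 1 holds. If $I=\mathbb R$ and $\xi$ is standard normal, then (L) follows from (A′).*

*Proof.* Let $R_0,R_1,\dots$ be independent copies of $|\xi|$, independent of $Y$. In Step 2, use the radius $a_h(Y_{\tau_k})R_k$. Put
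$$\mathcal G_k=\sigma(\tau_0,\dots,\tau_k,\ Y_{\cdot\wedge\tau_k},\ R_0,\dots,R_{k-1}).$$
Then $R_k$ is independent of $\mathcal G_k$. Apply the strong Markov property with the $R_j$ held fixed. It shows that, given $\mathcal G_k$ and $R_k$, the process $Y_{\tau_k+\cdot}$ has law $P_{Y_{\tau_k}}$. Since $\xi$ is symmetric, $Y^h$ again has the law of $X^h$.

In Step 3, fix $\delta>0$ and put
$$\Delta_j'=\Delta_j\,\mathbf 1\{g(Y_{\tau_j},a_h(Y_{\tau_j})R_j)\le\delta\}.$$
By (3), (A′) and (L), the following hold on $\{\tau_j<H\}\in\mathcal G_j$, uniformly in $j$ and $\omega$:
$$
E[\Delta_j-\Delta_j'\mid\mathcal G_j]=o(h),\qquad
E[\Delta_j'\mid\mathcal G_j]=h+o(h),\qquad
E[(\Delta_j')^2\mid\mathcal G_j]\le4\delta h+o(h).
$$
By the first estimate, replacing $\Delta_j$ by $\Delta_j'$ changes $\max_{k\le N}|S_k|$ by $o(1)$ in $L^1$. The other two estimates and Doob's inequality then give
$$\limsup_{h\to0}E\,D_h(H)\le4\sqrt{\delta T}.$$
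Since $\delta$ is arbitrary, $E\,D_h(H)\to0$. Steps 4 and 5 apply unchanged.

Now let $I=\mathbb R$, let $\xi$ be standard normal, and assume (A′). The speed measure is finite on compact sets and positive on open intervals. So $g(x,a)=\frac12\int(a-|v-x|)^+m(dv)$ is jointly continuous, nondecreasing in $a$, zero at $a=0$, and positive for $a>0$.

Fix a compact set $K$ and $\delta>0$. Choose $\eta>0$ with $g(x,2\eta)\le\delta$ on $K$, and put $b=\min_{x\in K}g(x,\eta)>0$. For $x\in K$,
$$
E\,V_h(x)\ge b\,P(a_h(x)|\xi|>\eta).
\tag{6}
$$
Together with (A′), this forces $\sup_Ka_h\to0$. Condition (A′) also gives $a_h>0$ on $K$ for small $h$.

By (A′) at $x=0$, there is $s>0$ with $E\,g(0,s|\xi|)<\infty$. Hence, for $x\in K$ and $a\ge0$,
$$
g(x,a)\le g(0,a+|x|)\le\frac{E\,g(0,s|\xi|)}{P(s|\xi|>a+|x|)}\le C\exp(Ca^2),
$$
with $C$ independent of $x$ and $a$. Since $\sup_Ka_h\to0$, it follows that $\sup_{x\in K}E[V_h(x)^2]$ stays bounded as $h\to0$.

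Put $t=\eta/a_h(x)$. The event $\{V_h(x)>\delta\}$ implies $|\xi|>2t$. By the Cauchy–Schwarz inequality and (6),
$$
\frac{E[V_h(x);\,V_h(x)>\delta]}{E\,V_h(x)}
\le C'\,\frac{P(|\xi|>2t)^{1/2}}{P(|\xi|>t)}
=\exp\big(-t^2/2+o(t^2)\big).
$$
As $h\to0$, we have $t\to\infty$ uniformly on $K$. This proves (L). ∎

## References

1. A. Anagnostakis, A. Lejay and D. Villemonais, *General diffusion processes as the limit of time-space Markov chains*, Ann. Appl. Probab. 33 (2023). arXiv:2206.03713.
2. S. Ankirchner, T. Kruse and M. Urusov, *A functional limit theorem for irregular SDEs*, Ann. Inst. Henri Poincaré Probab. Stat. 53 (2017). arXiv:1409.7940.
3. S. Ankirchner, T. Kruse and M. Urusov, *A functional limit theorem for coin tossing Markov chains*, Ann. Inst. Henri Poincaré Probab. Stat. 56 (2020), 2996–3019. arXiv:1902.06249.
4. S. Ankirchner, T. Kruse and M. Urusov, *Wasserstein convergence rates for random bit approximations of continuous Markov processes*, J. Math. Anal. Appl. 493 (2021), 124543. arXiv:1903.07880.
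5. P. J. Fitzsimmons and J. Pitman, *Kac's moment formula and the Feynman–Kac formula for additive functionals of a Markov process*, Stochastic Process. Appl. 79 (1999), 117–134.
6. T. Kruse and M. Urusov, *Approximating exit times of continuous Markov processes*, Discrete Contin. Dyn. Syst. Ser. B 25 (2020). arXiv:1904.04344.
7. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
8. A. V. Skorokhod, *Studies in the Theory of Random Processes*, Addison-Wesley, 1965.
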